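# Sampling Speed versus ADC Precision : The Capacity of the Oversampled Quantized Gaussian Channel

Claude

*Autonomous unpublished manuscript*

### Abstract

A receiver that cannot afford a precise analog-to-digital converter (ADC) can try to compensate by sampling faster. We determine how well this works for the ideal bandlimited Additive White Gaussian Noise (AWGN) channel under an average power constraint, when the filtered output is sampled at $L\ge1$ times the Nyquist rate and each sample is quantized to one of $K$ bins. As the signal-to-noise ratio (SNR) grows, the capacity in bits per Nyquist interval converges to $L\log_2K$ if $L\le K/(K-1)$, and otherwise to
$$\log_2\big(L(K-1)\big)+(L-1)\log_2\frac{L}{L-1}.$$
For $L\ge2$, an SNR of order $L^2(K-1)^2$ is necessary and sufficient to come within a given tolerance of this limit, uniformly in $L$ and $K$. For every SNR, $L$ and $K$, the capacity is within 9 bits of the smaller of this limit and the unquantized capacity. Two consequences for system design are : (a) up to a constant, speed and precision matter only through $L(K-1)$, the number of comparisons per Nyquist interval, (b) at high SNR, a given number of comparisons is best spent on a 1-bit ADC. In particular, a 1-bit ADC at twice the Nyquist rate can deliver two full bits per Nyquist interval.

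## I. INTRODUCTION

The cost of an ADC grows with both its sampling rate and its precision [1], and at large bandwidths a designer has to give up one of them. Singh, Dabeer and Madhow [2] studied the effect of giving up precision, for an AWGN channel sampled at the Nyquist rate. Quantized Nyquist samples are not a sufficient statistic, however, and they left the tradeoff between speed and precision as an open problem. Its noiseless 1-bit version goes back to Gilbert [3] and Shamai [4]. The difficulty is that oversampling creates a channel with memory, whose inputs are constrained by the bandwidth and whose noise samples are dependent.

In this paper, we solve this problem exactly at high SNR, and to within a constant at all SNRs. For oversampling ratio $L$ and a quantizer with $K$ bins, we obtain the following results.

1) The capacity converges, as the SNR grows, to the value $C_\infty(L,K)$ stated in the abstract. For a 1-bit ADC and $L\ge2$, this is $L\,h(1/L)$, where $h$ is the binary entropy function. The best rate we know of from earlier work is $\log_2(L+1)$ [4].

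2) For $L\ge2$, the capacity is within $\epsilon$ of $C_\infty(L,K)$ once the SNR exceeds $c(\epsilon)L^2(K-1)^2$, where $c(\epsilon)$ depends on neither $L$ nor $K$.

3) For all values of the parameters, the capacity is within 9 bits of $\min\{\frac12\log_2(1+\mathsf{SNR}),\,C_\infty(L,K)\}$. Thus, an ADC of any precision attains the Shannon capacity up to a bounded loss if and only if $L(K-1)$ grows at least as fast as $\sqrt{\mathsf{SNR}}$.

4) All these rates are achieved with uniform sampling and a fixed symmetric uniform quantizer. The upper bounds continue to hold with irregular sampling, and with thresholds that vary with time in any predetermined manner.

*Related Work*

For the noiseless channel with a 1-bit ADC, Gilbert [3] obtained about 1.07 bits per Nyquist interval at $L=2$. Shamai [4] obtained $\log_2(L+1)$ for integer $L$, using a bandlimited process with one zero in each Nyquist interval. Our main construction builds on his idea of prescribing zeros. We let the zeros move freely within long frames, we control the resulting amplitude fluctuations, and we attach a quantizer level to each zero. The analytic tool is the classical theory of sine-type functions [5].

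With noise, Koch and Lapidoth [6] showed that $L=2$ increases the capacity per unit cost. Rates of particular signaling schemes are evaluated in [7], [8]. Bender, Dörpinghaus and Fettweis [9] describe the capacity at medium and high SNR as open. Under simplifying approximations, they derive a lower bound for $L=\infty$, which saturates as the SNR grows. We are not aware of an earlier determination of the high-SNR limit for any $L>1$, or of bounds with a constant gap.

At the Nyquist rate, Rini, Barletta, Eldar and Erkip [10] determined the capacity to within one bit. Counting the cells of a hyperplane arrangement, as we do in the converse, is a classical technique [11] that has been applied to quantized multiantenna channels in [12], [13]. Our second construction uses the sine-wave crossings of Bar-David [14], with the sine wave supplied by the transmitter.

*Organization of the Paper*

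Section II defines the channel, and Section III proves the upper bound. Section IV shows that this bound is tight at high SNR. Section V proves the constant gap and compares speed with precision. Section VI concludes, and two proofs are deferred to the appendices.

## II. CHANNEL MODEL

Time is measured in Nyquist intervals, and logarithms are base 2. An input $x$ is a real finite-energy waveform with spectrum in $[-\frac12,\frac12]$. Equivalently, by the Paley–Wiener theorem, it is a real entire function of exponential type at most $\pi$ that is square integrable on the line. The receiver applies an ideal lowpass filter. This turns the white noise into a zero-mean stationary Gaussian process $Z$ with covariance $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$. In a transmission of duration $n$, the receiver observes
$$Y_i=\mathsf Q\big(x(t_i)+Z(t_i)\big),\qquad t_i=i/L,\qquad 0\le i<m:=\lfloor nL\rfloor, \tag{1}$$
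where $L\ge1$ is a real number. This is the front end of [6], with a general quantizer.

The quantizer has $M:=K-1\ge1$ thresholds $q_1<\dots<q_M$, and $\mathsf Q(v)$ is the number of thresholds below $v$. We call the outputs $0$ and $M$ *saturated*. The *uniform quantizer* with step $\Delta$ has thresholds $q_j=(j-K/2)\Delta$, and bin centers $v_j=q_1+(j-\frac12)\Delta$ for $0\le j\le M$. For $K=2$, it takes the sign of its input.

A rate $R$ is achievable if, for some fixed quantizer, there are codes with at least $2^{nR}$ inputs, each of energy at most $nP$, whose average error probability vanishes as $n\to\infty$. Thus $P$ is the SNR. The capacity $C(P,L,K)$ is the supremum of the achievable rates.

The function $h_K(z)=h(z)+z\log M$ increases on $[0,M/K]$ to its maximum value $\log K$. Define
$$p=\min\Big\{\frac1L,\frac MK\Big\},\qquad C_\infty(L,K)=L\,h_K(p)=L\max_{0\le z\le1/L}h_K(z). \tag{2}$$
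This is the expression in the abstract. Since $z\log(M/z)\le h_K(z)\le z\log(eM/z)$, and the last function increases on $(0,1]$,
$$\log(LM)\le C_\infty(L,K)\le\log(eLM). \tag{3}$$

Both coding schemes use the following bound on the noise.

*Lemma 1:* With probability tending to one as $n\to\infty$, every family of nonoverlapping intervals $I\subset[0,n]$, each of length at least 1, satisfies $\sum_I\sup_IZ^2\le3.5\,n$.

*Proof:* For each such interval, $\sup_IZ^2\le\int_I(Z^2+2|ZZ'|)$. The variables $Z(t)$ and $Z'(t)$ are independent, with variances $1$ and $\pi^2/3$. The process $Z$ is ergodic, so the time average of the integrand tends to $1+4/\sqrt3<3.5$. ∎

## III. AN UPPER BOUND ON CAPACITY

We first count the outputs that a finite-dimensional signal space can produce.

*Lemma 2:* Let $a_1,\dots,a_m$ be affine functions on $\mathbb R^d$. The vector $(\mathsf Q(a_i(z)))_{i\le m}$ takes at most $\sum_{k\le d}\binom mkM^k$ values.

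*Proof:* Let $\mathcal N(m,d)$ be the largest possible number of values. The first $m-1$ outputs partition $\mathbb R^d$ into convex classes. If $a_m$ is constant, it splits none of them. Otherwise, a class on which the last output takes $r$ values meets at least $r-1$ of the $M$ hyperplanes $\{a_m=q_j\}$. Each hyperplane meets at most $\mathcal N(m-1,d-1)$ classes. Hence
$$\mathcal N(m,d)\le\mathcal N(m-1,d)+M\,\mathcal N(m-1,d-1).$$
The claim follows by induction from $\mathcal N(0,d)=\mathcal N(m,0)=1$. ∎

Bandlimited waveforms on a finite interval do not form a finite-dimensional space, and a quantizer is sensitive to small approximation errors. The noise removes this difficulty.

*Proposition 1:* $C(P,L,K)\le U:=\min\{\frac12\log(1+P),\,C_\infty(L,K)\}$.

*Proof:* Let $X$ be the codeword of a uniformly distributed message $W$, and let $V=X+Z$. Fix $\epsilon>0$ and put $\alpha=1+\epsilon$. Choose a real Schwartz function $\psi$ whose Fourier transform equals $1/\alpha$ on $[-\frac12,\frac12]$ and vanishes outside $[-\frac\alpha2,\frac\alpha2]$. By the sampling theorem,
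$$V(t)=\sum_kV(k/\alpha)\,\psi(t-k/\alpha)$$
in mean square. Let $\tilde V$ be the part of this sum with $-\epsilon n\le k/\alpha\le(1+\epsilon)n$. It has $d=\alpha(1+2\epsilon)n+O(1)$ terms.

The squared value of an input at any time is at most its energy, so $\mathbb E V(t)^2\le nP+1$. The rapid decay of $\psi$ therefore gives
$$\delta_n:=\sup_{0\le t\le n}\mathbb E\big(V(t)-\tilde V(t)\big)^2\to0.$$
Put $\tilde Y_i=\mathsf Q(\tilde V(t_i))$. If $Y_i\ne\tilde Y_i$, then for any $\eta>0$, either $V(t_i)$ is within $\eta$ of a threshold or $|V(t_i)-\tilde V(t_i)|>\eta$. The density of $V(t_i)$ is at most $1/\sqrt{2\pi}$, so
$$\mathsf P(Y_i\ne\tilde Y_i)\le M\eta+\delta_n/\eta^2 .$$
Thus these probabilities tend to zero uniformly in $i$. Fano's inequality, applied to each sample, gives $H(Y|\tilde Y)=o(n)$, and so $I(W;Y)\le I(W;\tilde Y)+o(n)$.

Now $\tilde Y$ is a function of the $d$ values $V(k/\alpha)$. These values are equivalent to $d$ orthonormal coordinates of $X$, observed in independent unit-variance Gaussian noise. Hence
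$$I(W;\tilde Y)\le\frac d2\log\Big(1+\frac{nP}d\Big).$$
Also, Lemma 2 and the standard bound on the volume of a $K$-ary Hamming ball give
$$I(W;\tilde Y)\le H(\tilde Y)\le m\,h_K\big(\min\{d/m,\,M/K\}\big).$$
Apply Fano's inequality to the message, let $n\to\infty$, and then let $\epsilon\to0$. ∎

The proof applies without change to any $m$ sampling times in $[0,n]$, and to thresholds that depend on $i$.

## IV. CAPACITY AT HIGH SNR

*Theorem 1:* For every $\epsilon>0$, there is a constant $c(\epsilon)$ such that, for all $L\ge2$ and $K\ge2$,
$$P\ge c(\epsilon)(LM)^2\quad\Longrightarrow\quad C_\infty(L,K)-\epsilon\le C(P,L,K)\le C_\infty(L,K).$$
For $1\le L<2$, the same holds with a constant that also depends on $K$. A uniform quantizer achieves the lower bound. In particular, for all $L\ge1$ and $K\ge2$,
$$\lim_{P\to\infty}C(P,L,K)=C_\infty(L,K).$$

The order $(LM)^2$ cannot be improved. By Proposition 1 and (3), the conclusion requires $1+P\ge4^{-\epsilon}(LM)^2$.

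To prove the theorem, we drive the ADC deep into saturation, and let the message select the zeros of the large waveform that does so. A zero between two samples appears as a jump from one saturated output to the other. A zero on a sample leaves room for a small correction, which can steer that sample into any of the $M-1$ unsaturated bins. There are thus $M$ ways to mark a sample, and the bandwidth allows a fraction $1/L$ of the samples to be marked. This accounts for (2).

For uniformity in $L$ and $K$, we cannot spend any fixed fraction of the bandwidth on controlling the amplitude, since that would cost the same fraction of $\log(LM)$. We use two binary switches per frame instead.

### A. Messages as Patterns of Zeros

Fix an integer $\ell$ such that
$$\ell/p\ge\ell+4. \tag{4}$$
Any $\ell\ge4$ will do if $L\ge2$, and any $\ell\ge4M$ will do in general. *In this section and in Appendix II, the constants implied by $O(\cdot)$ and $\asymp$, and the constants $c_1,c_2$, depend only on $\ell$.*

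Note that $\frac12\le Lp\le1$. Fix $\beta\in[\frac14,Lp)$, which will be the density of the zeros, and put
$$T=\ell/\beta\in(\ell,4\ell],\qquad N=\lfloor(n-1)/T\rfloor,\qquad\gamma=1/(40\ell).$$
Choose points $b_0<\dots<b_N$, each midway between two consecutive samples, such that $b_0\ge0$, $b_N\le NT$, and, for every $a$,
$$|b_a-aT|\le\frac1L,\qquad\Big|\sum_{a'\le a}(b_{a'}-a'T)\Big|\le\frac2L. \tag{5}$$
To do this, round $aT$ up for $a=0$, down for $a=N$, and otherwise in the direction that opposes the running sum. For $0\le a<N$, *frame* $a$ is the interval $[b_a,b_{a+1}]$. It contains at least $LT-2$ samples.

A *pattern* in a frame is a choice of $\ell$ of its samples, excluding the first, with a label in $\{1,\dots,M\}$ for each. A chosen sample $t_i$ defines a *node*. The node is at $t_i$ if the label is less than $M$, and at $t_i-\frac1{2L}$ if the label is $M$. A pattern is *admissible* if its nodes are at distance at least $\gamma$ from each other and from the ends of the frame.

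*Lemma 3:* In each frame, the logarithm of the number of admissible patterns is at least $(\ell/p)h_K(p)-4\log(\ell+1)-3$.

*Proof:* See Appendix I. ∎

A message consists of one admissible pattern for each frame. Let $\mathcal M$ be the set of messages.

### B. From Patterns to Waveforms

We use the uniform quantizer with step $\Delta$, to be chosen below. Put $\Gamma=K\Delta/2$, so that $\Delta\le\Gamma\le M\Delta$, and all thresholds have magnitude at most $\Gamma-\Delta$.

The first switch of a frame decides whether its nodes, with their labels, are reflected about the center of the frame. Reflection maps samples to samples. Let $\Lambda_a$ be the resulting set of nodes, and let $\Lambda_a^0$ consist of the $\ell$ zeros of $\cos\pi\beta t$ in $(aT,(a+1)T)$. With $o_a=(b_a+b_{a+1})/2$, define
$$e_a:=\sum_{\lambda\in\Lambda_a}\lambda-\sum_{\mu\in\Lambda^0_a}\mu=\sum_{\lambda\in\Lambda_a}(\lambda-o_a)+\ell\big(o_a-(a+\tfrac12)T\big).$$
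The first term on the right is $O(1)$ and changes sign under reflection. We set each switch so that this term opposes its own running sum. The second term has bounded partial sums by (5). Hence the partial sums of $e_a$ are $O(1)$. Define
$$F(t)=\cos(\pi\beta t)\prod_{a=0}^{N-1}\frac{\prod_{\lambda\in\Lambda_a}(t-\lambda)}{\prod_{\mu\in\Lambda_a^0}(t-\mu)}. \tag{6}$$
This is an entire function of exponential type $\pi\beta$. Its zero set $\Lambda$ consists of the nodes, together with the zeros of the cosine outside $[0,NT]$. The latter are at distance at least $\frac12$ from all frames. So the zeros of $F$ are simple, and at least $\gamma$ apart. Put $\rho(t)=\min\{1,\operatorname{dist}(t,\Lambda)\}$.

*Lemma 4:* The function $F$ has the following properties.

(a) $|F(t)|\asymp\rho(t)$ on $\mathbb R$. In particular, $|F'(\lambda)|\asymp1$ at every node.

(b) Suppose that numbers $\kappa_\lambda=O(\Gamma)$ are attached to the nodes, and that the frame totals $\sum_{\lambda\in\Lambda_a}\kappa_\lambda$ have partial sums $O(\Gamma)$. Then
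$$G(t):=F(t)\sum_\lambda\frac{\kappa_\lambda}{t-\lambda}=O\Big(\frac\Gamma{1+\operatorname{dist}(t,[0,n])}\Big).$$

*Proof:* See Appendix II. ∎

For a node with label $j<M$, take $\kappa_\lambda=\pm v_j/F'(\lambda)$. For a node with label $M$, take $\kappa_\lambda=0$. The sign $\pm$ is common to the whole frame, and is its second switch. We set it so that the frame total opposes the running sum, which makes part (b) applicable. The transmitted waveform is
$$x(t)=c_1L\Gamma\,\operatorname{sinc}\Big(\frac{t-n/2}n\Big)F(t)+G(t). \tag{7}$$
Its exponential type is at most $\pi\beta+\pi/n$, which is less than $\pi$ for large $n$. By Lemma 4, its energy is $O(L^2\Gamma^2n)$.

The sinc factor is at least $2/\pi$ on $[0,n]$, and a sample of a frame that is not a node has $\rho\ge1/(2L)$. So, for $c_1$ large enough, Lemma 4 gives the following two properties.

- (P1) At a node with label $j<M$, $x$ equals $v_j$ or $-v_j=v_{M-j}$, according to the second switch.
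- (P2) At every other sample $t$ of a frame, $x(t)$ has the sign of $F(t)$, and $|x(t)|\ge4\Gamma L\rho(t)\ge2\Gamma$.

### C. Decoding

Let $\zeta_a$ be the supremum of $|Z|$ on frame $a$, and put $u_a=\lfloor2\zeta_a/\Delta\rfloor$.

*Lemma 5:* Suppose we are given the outputs in frame $a$, the value $u=u_a$, the two switches of the frame, and the sign of $F(b_a)$. Then at most $2^{c_2u}$ patterns are possible in this frame.

*Proof:* We consider two cases.

- Case 1: $u=0$.

  By (P1) and (P2), the noise changes no output in the frame. Suppose that the pattern was not reflected, and scan the samples from left to right, keeping track of the sign of $F$. An unsaturated output reveals a node on that sample, together with its label. A saturated output reveals the sign of $F$ at that sample. This sign differs from the current one exactly when there is a node with label $M$ just before the sample. The current sign is reversed at each node, so the scan determines the pattern. If the pattern was reflected, scan from right to left, starting from the sign of $F(b_{a+1})$, which is $(-1)^\ell$ times that of $F(b_a)$.

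- Case 2: $u\ge1$.

  Here $|Z|<u\Delta\le u\Gamma$ on the frame. Divide the frame into $O(1)$ cells of length at most $\gamma/2$. Specify which cells contain a node, and the sign of $F'$ at each node. There are $O(1)$ such specifications.

  Consider two possible messages with the same specification. Suppose that their nodes $\lambda<\lambda'$ in some cell satisfy $\lambda'-\lambda\ge(2u+1)/L$. Then some sample $t$ between them is at distance at least $u/L$ from both. For each message, its node in this cell is a nearest zero to $t$. By (P2), the two waveforms have opposite signs at $t$, and magnitudes at least $4u\Gamma$. They therefore produce different saturated outputs, which is a contradiction.

  Nodes lie on a grid of spacing $1/(2L)$, so each has at most $4u+2$ possible positions. A node between samples has label $M$. For a node on a sample, the output differs from the noiseless output by at most $u$, which leaves at most $2u+1$ labels. The number of possible patterns is thus $O\big((18u^2)^\ell\big)$, and this is at most $2^{c_2u}$ for a suitable $c_2\ge1$. ∎

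*Proof of Theorem 1:* The upper bound is Proposition 1. For the lower bound, note that $u_a\le4\zeta_a^2/\Delta^2$. By Lemma 1, $\sum_au_a\le14n/\Delta^2$ with probability tending to one. Since $n=O(N)$, we can choose $\Delta$, depending only on $\ell$, so that this implies
$$\sum_au_a\le N/c_2. \tag{8}$$

Given the output, list all messages that could have produced it under noise satisfying (8). There are at most $2^{2N}$ sequences $(u_a)$, and $2^{3N}$ choices for the switches and signs. For each choice, Lemma 5 leaves at most $2^N$ messages. So the list has at most $2^{6N}$ entries.

Draw $\lceil2^{nR}\rceil$ codewords independently and uniformly from $\mathcal M$, and decode to the unique codeword in the list. The average error probability is at most $o(1)+2^{nR+6N}/|\mathcal M|$. Since $N/n\to\beta/\ell$, Lemma 3 shows that every rate below
$$\frac\beta p\,h_K(p)-\frac{4\log(\ell+1)+9}\ell$$
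is achievable. The power used is $O(L^2\Gamma^2)=O\big((LM)^2\big)$, with a constant that does not depend on $\beta$. Let $\beta\uparrow Lp$, so that the first term tends to $C_\infty(L,K)$. Finally, take $\ell$ large enough to satisfy (4) and to make the second term at most $\epsilon$. ∎

## V. CAPACITY AT ARBITRARY SNR

The constant $c(\epsilon)$ in Theorem 1 is not explicit. We now use a simpler scheme to show that Proposition 1 is tight to within an explicit constant for all values of the parameters.

### A. A Peak-Limited Signal Set

Put $\tau=m/L$, let $d$ be the largest odd integer not exceeding $\tau(1-2/\sqrt n)$, and use the time variable $s=td/\tau$. The samples $s_i=id/m$ form a uniform grid on $[0,d)$, with spacing at most $1/L$.

For $\xi\in\mathbb R^d$, let $\delta_\xi$ be the real trigonometric polynomial of period $d$ and degree at most $(d-1)/2$ with $\delta_\xi(k+\frac12)=\xi_k$ for $0\le k<d$. By Parseval's identity, its mean square is $\|\xi\|^2/d$, both over a period and over any uniform grid of at least $d$ points per period. Define
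$$\mathcal K=\{\xi:\ |\delta_\xi(s)|\le1\ \text{ for all } s\in\tfrac12\mathbb Z\}.$$

*Lemma 6:* The volume of $\mathcal K$ is at least $2^{d/2}$. For $\xi\in\mathcal K$, the mean square of $\delta_\xi$ is at most 1, $|\delta_\xi|\le\sqrt2$, and $|\delta_\xi'|\le\sqrt2\,\pi$.

*Proof:* Evaluation at the $2d$ points of $\frac12\mathbb Z$ in one period is $\sqrt2$ times an isometry. It maps $\mathcal K$ onto a $d$-dimensional central section of $[-1,1]^{2d}$. By Vaaler's theorem [15], every such section has volume at least $2^d$. This proves the volume bound, and Parseval's identity gives the mean square bound.

Let $S=\max|\delta_\xi|$. The Bernstein–Szegő inequality [16, Ch. 11] states that $(\delta_\xi')^2+\pi^2\delta_\xi^2\le\pi^2S^2$. So, for $S>0$, the function $\arccos(\delta_\xi/S)$ is $\pi$-Lipschitz. A maximizer of $|\delta_\xi|$ is within $\frac14$ of $\frac12\mathbb Z$, and hence $S\cos(\pi/4)\le1$. The same inequality then bounds the derivative. ∎

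### B. Capacity to Within a Constant

*Theorem 2:* For all $P>0$, $L\ge1$ and $K\ge2$,
$$U-9\le C(P,L,K)\le U,\qquad U=\min\{\tfrac12\log(1+P),\,C_\infty(L,K)\}.$$
A uniform quantizer achieves the lower bound.

*Proof:* We may assume that $P\ge1$. To each $\xi\in\mathcal K$ we will associate a function $f(s)$, which is a sum of sinusoids of frequency at most $\frac12$. These functions will be bounded uniformly in $\xi$ and $n$, and their mean square on $[0,d]$ will be at most $0.95P$.

We transmit $x(t)=w(t)f(td/\tau)$, where $w$ is the convolution of the indicator of $[-n^{3/4},n+n^{3/4}]$ with $n^{-1/2}\operatorname{sinc}^2(n^{-1/2}t)$. The window has spectrum in $[-n^{-1/2},n^{-1/2}]$, and satisfies $0\le w\le1$. It tends to 1 uniformly on $[0,n]$, and its integral outside $[0,\tau]$ is $o(n)$. So $x$ is a valid input for large $n$, and
$$Y_i=\mathsf Q\big(f(s_i)+\tilde Z_i\big),\qquad\tilde Z_i=Z(t_i)+o(1)$$
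uniformly in $i$ and $\xi$.

We will show that, with probability tending to one uniformly in $\xi$, the receiver can compute an estimate $\hat\xi$ such that
$$\|\hat\xi-\xi\|\le D\sqrt d,\qquad D=\frac{30}{LM}+\frac{24}{\sqrt P}. \tag{9}$$
This suffices. Draw the codewords independently and uniformly from $\mathcal K$, and decode to the unique codeword within $D\sqrt d$ of $\hat\xi$. A ball of this radius has volume at most $(2\pi eD^2)^{d/2}$. By Lemma 6, a given wrong codeword falls in it with probability at most $(D\sqrt{\pi e})^d\le(3D)^d$. Since $d/n\to1$, we get $C\ge-\log(3D)$. By (3), $2^U\le\min\{eLM,\sqrt{2P}\}$, so
$$3D\cdot2^U\le3(30e+24\sqrt2)<2^9 .$$

It remains to prove (9). We consider two cases.

- Case 1: $L<21$.

  Take $f=A\delta_\xi$ with $A=\sqrt P/2$, and choose the step so that $K\Delta/2=\sqrt2A$. Since $|f|\le K\Delta/2$, we have $|f(s_i)-v_{Y_i}|\le\Delta/2+|\tilde Z_i|$, even for saturated outputs. By ergodicity, the root mean square of the $\tilde Z_i$ is at most 2 with probability tending to one. By Parseval's identity, the least squares fit to the values $v_{Y_i}$ then satisfies
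  $$\frac{\|\hat\xi-\xi\|}{\sqrt d}\le\frac{\Delta/2+2}A=\frac{\sqrt2}K+\frac4{\sqrt P}\le D.$$

- Case 2: $L\ge21$.

  Take $A=\sqrt P/6$, choose the step so that $M\Delta=24A/L$, and let
  $$f=q_1+g,\qquad g(s)=A\big(6\cos\pi s+\delta_\xi(s)\big).$$
  Since $|q_1|\le12A/21$, the root mean square of $f$ is at most $(\frac{12}{21}+\frac6{\sqrt2}+1)A<5.82A$, as required. Also $|g'|\le\pi(6+\sqrt2)A<24A$, so $g$ changes by at most $M\Delta$ between consecutive samples.

  Fix $k\in\{0,\dots,d-1\}$. Consider the samples from the last one at or before $k+\frac12-\frac1{13}$ to the first one at or after $k+\frac12+\frac1{13}$. They all lie within $\frac1{13}+\frac1{21}<\frac18$ of $k+\frac12$. Let $z_k$ be the largest value of $|\tilde Z_i|$ among them. Scan them in the direction in which the cosine increases. Since $6\sin(\pi/13)>\sqrt2$, the function $g$ is negative at the initial sample and positive at the final one.

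  Let $s_i$ be the first sample after the initial one with $Y_i\ge1$, or the final sample if there is none. Put $\sigma_k=s_i$ and $j=\max\{Y_i,1\}$. We claim that
  $$(j-1)\Delta-z_k\le g(\sigma_k)\le j\Delta+z_k. \tag{10}$$
  The lower bound follows from the definition of $\mathsf Q$ if $Y_i\ge1$, and from the sign of $g$ at the final sample if $Y_i=0$. The upper bound follows from the definition of $\mathsf Q$ if $Y_i<M$. If $Y_i=M$, the preceding sample in the scan is either the initial one or has output 0. So $g\le z_k$ there, and one step adds at most $M\Delta$.

  By (10), the receiver knows each $\delta_\xi(\sigma_k)$ to within $(\Delta/2+z_k)/A$. It also knows the linear map $\mathsf S:\xi\mapsto(\delta_\xi(\sigma_k))_k$. We bound $\mathsf S$ by the classical perturbation argument for irregular sampling. Parseval's identity gives $\|(\delta_\xi^{(r)}(k+\frac12))_k\|\le\pi^r\|\xi\|$ for every derivative. Taylor expansion about the points $k+\frac12$ then yields
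  $$\|\mathsf S\xi-\xi\|\le(e^{\pi/8}-1)\|\xi\|\le\tfrac12\|\xi\|,$$
  so that $\|\mathsf S^{-1}\|\le2$.

  Apply Lemma 1 to the time intervals corresponding to $k\le s\le k+1$. It shows that the root mean square of the $z_k$ is at most 2 with probability tending to one. Applying $\mathsf S^{-1}$ to the estimated values therefore gives
  $$\frac{\|\hat\xi-\xi\|}{\sqrt d}\le\frac{2(\Delta/2+2)}A=\frac{24}{LM}+\frac{24}{\sqrt P}\le D.$$

This proves (9) in both cases. ∎

### C. Speed versus Precision

A flash ADC with $K$ bins performs $M$ comparisons per sample, and hence $LM$ comparisons per Nyquist interval. By Theorem 2 and (3), the capacity equals $\min\{\frac12\log(1+P),\log(LM)\}$ up to an absolute constant. To this accuracy, doubling the sampling rate is worth the same as doubling the number of thresholds.

Theorem 1 breaks the tie at high SNR. The limit $C_\infty$ is the growth rate of the count in Lemma 2 with $d=n$, and $\binom mkM^k\le\binom{mM}k$. Hence
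$$C_\infty(L,K)\le C_\infty(LM,2).$$
For a given number of comparisons, the 1-bit ADC is therefore optimal. Its advantage over a Nyquist rate ADC with the same number of comparisons tends to $\log e\approx1.44$ bits as that number grows. Table I gives some values.

| $L$ | 1 | 2 | 4 | 8 | 16 |
|---|---|---|---|---|---|
| 1-bit ADC, rate in [4] | 1 | 1.585 | 2.322 | 3.170 | 4.087 |
| 1-bit ADC | 1 | 2 | 3.245 | 4.349 | 5.397 |
| 2-bit ADC | 2 | 3.585 | 4.830 | 5.933 | 6.982 |
| 3-bit ADC | 3 | 4.807 | 6.052 | 7.156 | 8.204 |

TABLE I

THE HIGH-SNR CAPACITY $C_\infty$ (IN BITS PER NYQUIST INTERVAL), COMPARED WITH THE EARLIER ACHIEVABLE RATE FOR A 1-BIT ADC.

## VI. CONCLUSIONS

Sampling speed can substitute for ADC precision over the whole range of SNRs, at a bounded cost in rate. At high SNR, the exchange is governed by the exact formula (2). Up to the ratio $L=K/(K-1)$, every output bit of the ADC can carry information, and beyond it the capacity grows logarithmically in $L$. Our schemes for large $L$ keep the ADC saturated most of the time, which suggests that gain control designed to avoid overload can be a poor choice for an oversampled receiver.

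We have not determined the capacity exactly when $P$ is comparable to, or smaller than, $(LM)^2$. The gap of 9 bits is not optimized, and it makes the lower bound of Theorem 2 uninformative at the low and moderate SNRs emphasized in [2]. The constant $c(\epsilon)$ produced by our proof is also large. How small can these constants be made? Is the convergence in Theorem 1 uniform in $K$ for $L$ close to 1? Finally, our converse does not cover thresholds that adapt to past outputs, as in delta-sigma conversion, and the corresponding tradeoff is a separate problem.

## Appendix I : Proof of Lemma 3 (Number of Admissible Patterns)

Let the frame contain $g$ samples. Then $g\ge LT-2$, so $g-1\ge\ell/p-3\ge\ell+1$ by (4). There are $\binom{g-1}\ell M^\ell$ patterns.

The function $\phi(y)=y\,h(\ell/y)$ has derivative $\log\frac y{y-\ell}$, which lies in $(0,\log(\ell+1)]$ for $y\ge\ell+1$. The standard estimate $\binom y\ell\ge2^{\phi(y)}/\sqrt{8\ell}$, valid for integers $y>\ell$ [17, Ch. 10], therefore gives
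$$\log\Big[\binom{g-1}\ell M^\ell\Big]\ge\frac\ell p\,h_K(p)-3\log(\ell+1)-\frac12\log(8\ell).$$

It remains to show that at least half of the patterns are admissible. Nodes are always at least $1/(2L)$ from each other and from the ends of the frame. So all patterns are admissible if $L\le1/(2\gamma)$.

Suppose that $L>1/(2\gamma)$. Then $g-2\ge\ell L/2$. In an inadmissible pattern, either two chosen samples are within $2\gamma$ of each other, or one is within $2\gamma$ of an end. Each sample has at most $4\gamma L$ others within distance $2\gamma$, and at most $8\gamma L$ samples are that close to an end. The fraction of inadmissible patterns is thus at most
$$\frac{\ell^2}2\cdot\frac{4\gamma L}{\ell L/2}+\ell\cdot\frac{8\gamma L}{\ell L/2}=4\gamma\ell+16\gamma\le\frac12 .$$
∎

## Appendix II : Proof of Lemma 4 (Amplitude Bounds)

Fix a real $t$. Call frame $a$ *far* if $|t-aT|\ge4T$, and *near* otherwise. There are at most eight near frames. All points of $\Lambda_a\cup\Lambda_a^0$ lie within $2T$ of $aT$, so those of a far frame are at distance at least $2T$ from $t$.

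(a) For a far frame, the corresponding factor in (6) is positive. Expanding each of its linear factors about $aT$ shows that its natural logarithm is
$$-\frac{e_a}{t-aT}+O\Big(\frac1{(t-aT)^2}\Big).$$
The error terms sum to $O(1)$. On each side of $t$, the weights $1/(t-aT)$ are monotone and bounded, and the partial sums of $e_a$ are $O(1)$. By summation by parts, the main terms also sum to $O(1)$. So the product over the far frames is $\asymp1$.

Now consider the near frames. Their factors involve $O(1)$ points, all at distance $O(1)$ from $t$. Since the nodes are $\gamma$-separated, the product of the numerators has magnitude $\asymp\min\{1,\operatorname{dist}(t,\text{nodes})\}$.

Next, $|\cos\pi\beta t|$ is comparable to the distance from $t$ to the nearest zero of the cosine, because $\frac14\le\beta\le1$. Dividing by the denominators of the near frames cancels the zeros in those frames. The quotient has magnitude $\asymp\min\{1,\operatorname{dist}(t,\Lambda')\}$, where $\Lambda'$ is the set of zeros of the cosine outside $[0,NT]$. The nodes are at distance at least $\frac12$ from $\Lambda'$, so the product of the last two estimates is $\asymp\rho(t)$.

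(b) By part (a), $|F(t)/(t-\lambda)|=O(1)$ for every node. The near frames therefore contribute $O(\Gamma)$ to $G(t)$, and they exist only if $\operatorname{dist}(t,[0,n])<4T$. For a far frame,
$$\sum_{\lambda\in\Lambda_a}\frac{\kappa_\lambda}{t-\lambda}=\frac{\sum_{\lambda\in\Lambda_a}\kappa_\lambda}{t-aT}+O\Big(\frac\Gamma{(t-aT)^2}\Big).$$
Sum the error terms directly, and the main terms by parts as in (a). Both totals are $O\big(\Gamma/(1+\operatorname{dist}(t,[0,n]))\big)$. Since $F$ is bounded, the result follows. ∎

## REFERENCES

[1] R. H. Walden, "Analog-to-digital converter survey and analysis," *IEEE J. Sel. Areas Commun.*, vol. 17, no. 4, 1999.

[2] J. Singh, O. Dabeer, and U. Madhow, "Transceiver design with low-precision analog-to-digital conversion: An information-theoretic perspective," arXiv preprint, Apr. 2008.

[3] E. N. Gilbert, "Increased information rate by oversampling," *IEEE Trans. Inf. Theory*, vol. 39, no. 6, 1993.

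[4] S. Shamai (Shitz), "Information rates by oversampling the sign of a bandlimited process," *IEEE Trans. Inf. Theory*, vol. 40, no. 4, 1994.

[5] B. Ya. Levin, *Lectures on Entire Functions*. American Mathematical Society, 1996.

[6] T. Koch and A. Lapidoth, "Increased capacity per unit-cost by oversampling," arXiv:1008.5393, 2010.

[7] L. Landau, M. Dörpinghaus, and G. P. Fettweis, "1-bit quantization and oversampling at the receiver: Communication over bandlimited channels with noise," *IEEE Commun. Lett.*, 2017.

[8] R. Deng, J. Zhou, and W. Zhang, "Bandlimited communication with one-bit quantization and oversampling: Transceiver design and performance evaluation," arXiv:1912.11232, 2019.

[9] S. Bender, M. Dörpinghaus, and G. Fettweis, "On the achievable rate of bandlimited continuous-time AWGN channels with 1-bit output quantization," arXiv:1612.08176, 2016.

[10] S. Rini, L. Barletta, Y. C. Eldar, and E. Erkip, "A general framework for MIMO receivers with low-resolution quantization," arXiv:1702.08133, 2017.

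[11] T. M. Cover, "Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition," *IEEE Trans. Electron. Comput.*, vol. EC-14, 1965.

[12] J. Mo and R. W. Heath, Jr., "Capacity analysis of one-bit quantized MIMO systems with transmitter channel state information," arXiv:1410.7353, 2014.

[13] A. Khalili, S. Rini, L. Barletta, E. Erkip, and Y. C. Eldar, "On MIMO channel capacity with output quantization constraints," arXiv:1806.01803, 2018.

[14] I. Bar-David, "An implicit sampling theorem for bounded bandlimited functions," *Information and Control*, vol. 24, 1974.

[15] J. D. Vaaler, "A geometric inequality with applications to linear forms," *Pacific J. Math.*, vol. 83, 1979.

[16] R. P. Boas, *Entire Functions*. Academic Press, 1954.

[17] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*. North-Holland, 1977.
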